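# Optimal $hp$-error estimates and degree-independent $p$-multigrid convergence for the Discrete de Rham complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an $hp$-theory for the Discrete de Rham (DDR) complex on polygonal and polyhedral meshes with star-shaped cells. The spaces and operators are the usual ones, and only the stabilization of the $L^2$-products is changed. First, we prove Poincaré inequalities that are uniform in both the mesh size $h$ and the polynomial degree $k$, for all form degrees and on domains of any topology. We also obtain optimal $hp$-error estimates for Hodge–Laplace problems, and spectral convergence without spurious modes whenever $h/k\to0$. Second, we show that a two-level $p$-multigrid cycle with one vertex-patch smoothing step converges at a rate independent of $h$ and $k$ in the discrete $H^1$, $H(\mathrm{curl})$ and $H(\mathrm{div})$ spaces. To our knowledge, these are the first results of this kind for a polytopal complex.

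## 1 Introduction

This paper takes $hp$-analysis on polytopal meshes from scalar diffusion to the whole de Rham complex. For the DDR method, we prove stability, optimal error estimates and multigrid convergence with constants independent of the mesh size $h$ and the degree $k$.

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded connected Lipschitz polytope. We write $H\Lambda^\ell(\Omega)$ for the space of square-integrable $\ell$-forms whose exterior derivative $\mathrm d$ is square-integrable. For $n=3$ these spaces are $H^1$, $H(\mathrm{curl})$, $H(\mathrm{div})$ and $L^2$. Our first model problem is the Hodge–Laplace problem: Find $(\sigma,u)\in H\Lambda^{\ell-1}(\Omega)\times H\Lambda^\ell(\Omega)$ such that, for all $(\tau,v)$ in the same space,
$$
(\sigma,\tau)_\Omega-(u,\mathrm d\tau)_\Omega=0,\qquad (\mathrm d\sigma,v)_\Omega+(\mathrm du,\mathrm dv)_\Omega=(g,v)_\Omega. \tag{1.1}
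$$
It includes the mixed Poisson problem and magnetostatics. The second is the eigenvalue problem
$$
(\mathrm du,\mathrm dv)_\Omega=\lambda(u,v)_\Omega\qquad\forall v\in H\Lambda^\ell(\Omega), \tag{1.2}
$$
which is the Maxwell cavity problem when $n=3$ and $\ell=1$.

Our starting point is the work of Di Pietro and Hössjer [17]. They showed that a Hybrid High-Order (HHO) scheme for the Poisson problem is $hp$-optimal when its stabilization has the weight $k/h$. For polytopal complexes [5, 7, 14], the Poincaré inequalities [14, 15] and conforming liftings [16] that we know of are proved for a fixed degree. They rely on norm equivalences whose constants depend on $k$. For finite elements, spectral convergence of the $p$-version is due to Boffi, Costabel, Dauge, Demkowicz and Hiptmair [6]. We borrow their use of the regularized Poincaré operator of [13], but their interpolation operators are specific to standard element shapes.

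Our first contribution is a degree-uniform theory for DDR. We stabilize the difference between each cell and its own boundary, with one factor $h/k$ per codimension. We then identify the DDR complex, with uniform constants, as a quotient of a complex of forms that have traces on all cells, in the spirit of [11]. The main point is the choice of norm on this larger complex: on lower-dimensional cells, it measures only the distance to polynomials. This norm admits uniformly bounded potentials and is stable under multiplication by smooth functions.

Our second contribution concerns solvers. For the $p$-multigrid $W$-cycle for HHO with $N_{\rm smooth}$ steps of a standard smoother, and $N_{\rm smooth}$ large enough, the contraction factor in [17] is bounded by
$$
C\,k^{7/4}/(1+N_{\rm smooth}).
$$
For DDR we use the more expensive vertex-patch smoother and obtain the bound
$$
1-1/C\qquad\text{for }N_{\rm smooth}=1,
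$$
with $C$ independent of $h$ and $k$, for every form degree and without elliptic regularity. Vertex patches give degree-robust solvers for scalar finite elements [20, 22], and are used for the simplicial de Rham complex in [1, 9]. On polytopal meshes, degree robustness was observed numerically for HHO in [4]. Our splitting follows the pattern of the regular decompositions in [1, 19].

Section 2 fixes the setting. Section 3 describes the schemes and states the stability and convergence results. Section 4 presents the multigrid algorithm and its convergence theorem. The proofs are in Sections 5 and 6.

## 2 Setting

### 2.1 Mesh

A mesh is a finite partition of $\overline\Omega$ into oriented, relatively open polytopes, called cells, such that the boundary of each cell is a union of cells. The letter $d$ always denotes the dimension of the cell $f$ under consideration. The $n$-cells $T$ are the elements, and they form the set $\mathcal T_h$.

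We fix $\varrho>0$ and assume that every cell $f$ with $d\ge1$ has diameter at most $h$ and is star-shaped with respect to a $d$-ball of radius $\varrho h$ and centre $x_f$. The meshes are thus quasi-uniform, as in [17]. Nonconvex cells and coplanar faces are allowed.

On $\partial f$, the outer normal $\boldsymbol n$ satisfies $(x-x_f)\cdot\boldsymbol n\ge\varrho h$. It follows that each cell is incident to a bounded number of cells. It also follows that the barycentric subdivision $\mathcal S_h$, whose vertices are the mesh vertices and the points $x_f$, is shape regular.

Throughout, $k\ge1$ and
$$
\varepsilon:=h/k .
$$
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\Omega$, on $\varrho$ and, where it appears, on the regularity index $m$.

### 2.2 Inner products and norms

The $L^2$-product, $L^2$-norm and $H^j$-seminorm on a set $X$ are $(\cdot,\cdot)_X$, $\|\cdot\|_X$ and $|\cdot|_{j,X}$. The broken $H^m$-seminorm on $\mathcal T_h$ is $|\cdot|_{m,h}$. We denote by $\mathrm{tr}$ the pullback to a subcell, and set $\langle w,\mu\rangle_f:=\int_fw\wedge\mu$. Traces are implicit in the analogous pairing on $\partial f$.

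Let $\mathcal H^\ell$ be the space of families $w=(w_f)_{d\ge\ell}$, with $w_f\in H\Lambda^\ell(f)$, such that for $d>\ell$ and all smooth $\mu$,
$$
\langle\mathrm dw_f,\mu\rangle_f=(-1)^{\ell+1}\langle w_f,\mathrm d\mu\rangle_f+\langle w_{\partial f},\mu\rangle_{\partial f}. \tag{2.1}
$$
Here $w_{\partial f}$ collects the components on the $(d-1)$-cells of $\partial f$. Boundary terms are always omitted when $d=\ell$. The forms on $f$ that satisfy (2.1) with zero boundary data make up $H_0\Lambda^\ell(f)$.

The cellwise derivative maps $\mathcal H^\ell$ into $\mathcal H^{\ell+1}$, because $\partial\partial f=0$. The element components of $w$ form a member of $H\Lambda^\ell(\Omega)$, which we call $w_\Omega$. For any family of square-integrable forms, we set
$$
\|w\|_\varepsilon^2:=\sum_f\varepsilon^{n-d}\|w_f\|_f^2 .
$$

### 2.3 Local polynomial spaces and projectors

Let $\mathcal P_j\Lambda^\ell(f)$ be the space of forms with polynomial coefficients of degree at most $j$, understood to be zero if $j<0$. Its $L^2$-orthogonal projector is $\Pi^j$.

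Let $\kappa$ be the contraction with $x-x_f$, and let $D:=(x-x_f)\cdot\nabla$ act on Cartesian coefficients. On $\ell$-forms, Cartan's formula reads $\mathrm d\kappa+\kappa\mathrm d=D+\ell$.

The trimmed spaces are $\mathcal P_j^-\Lambda^\ell:=\mathcal P_{j-1}\Lambda^\ell+\kappa\mathcal P_{j-1}\Lambda^{\ell+1}$. They do not depend on $x_f$, and they are preserved by $\mathrm d$ and by traces [2]. We omit the form degree when it is clear.

### 2.4 Local inequalities

Let $d\ge1$. By [3] and the Bramble–Hilbert lemma, for $v\in H^m(f)$ and $1\le m\le k+1$ there is $p\in\mathcal P_k$ such that
$$
\sum_{j=0}^m\varepsilon^j|v-p|_{j,f}\lesssim\varepsilon^m|v|_{m,f}. \tag{2.2}
$$

We use the regularized Poincaré and Bogovskiĭ operators of [13], $R:L^2\Lambda^j(f)\to H^1\Lambda^{j-1}(f)$ and $B:L^2\Lambda^j(f)\to H^1_0\Lambda^{j-1}(f)$, $j\ge1$. They have the following properties.

- $|R\mu|_{1,f}+|B\mu|_{1,f}\lesssim\|\mu\|_f$.
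- $\mu=\mathrm dR\mu+R\mathrm d\mu$ for $\mu\in H\Lambda^j(f)$. For a $0$-form $\mu$, the difference $\mu-R\mathrm d\mu$ is constant.
- $z=\mathrm dBz+B\mathrm dz$ for $z\in H_0\Lambda^j(f)$, provided that $\int_fz=0$ when $j=d$.
- $R\mathcal P_i^-\subset\mathcal P_i^-$ for all $i\ge1$. Indeed, $R$ is an average of Poincaré operators with different centres, each of which has this property.

The constants are uniform: after translation and scaling, the same averaging function serves for all cells.

**Lemma 2.1 (Radial estimates).** *Set $[v]_f:=\|v\|_f+\varepsilon^{1/2}\|v\|_{\partial f}$, where the boundary norm includes all coefficients of $v$.*

*(i) If $r\ge1$ and $p\in\mathcal P_k$ is orthogonal to $\mathcal P_{k-r}$, then $[p]_f\lesssim r^{1/2}\|p\|_f$.*

*(ii) If $v,Dv\in L^2(f)$, then $[v]_f+[v-\Pi^kv]_f\lesssim\|v\|_f+k^{-1}\|Dv\|_f$.*

*(iii) On polynomial forms, let $S:=(k+2+\mathrm d\kappa+\kappa\mathrm d)^{-1}$. If $q\in\mathcal P_k\Lambda^j$ satisfies $|(q,p)_f|\le\beta\|p\|_{\partial f}$ for all $p\in\mathcal P_k\Lambda^j$, then $h[Sq]_f\lesssim\varepsilon^{1/2}\beta$.*

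*Proof.* Integration along the rays from $x_f$ gives the Rellich identity
$$
\varrho h\|v\|_{\partial f}^2\le\int_{\partial f}(x-x_f)\cdot\boldsymbol n\,|v|^2=d\|v\|_f^2+2(v,Dv)_f. \tag{2.3}
$$

(i) If $p_i\in\mathcal P_i$ is orthogonal to $\mathcal P_{i-1}$, then $(p_i,Dp_i)_f=i\|p_i\|_f^2$. For $i\le k$, (2.3) therefore gives $[p_i]_f\lesssim\|p_i\|_f$. The form $p$ is an orthogonal sum of at most $r$ such terms.

(ii) Apply (2.3) to $v$ and to $e=v-\Pi^kv$. Since $D$ preserves $\mathcal P_k$, we have $(e,De)_f=(e,Dv)_f$.

(iii) The operator $S$ acts by a positive scalar on each homogeneous component. It is therefore well defined, preserves $\mathcal P_k$ and commutes with $\mathrm d$. For $p=Sq$, (2.3) gives
$$
k\|p\|_f^2+\tfrac12\varrho h\|p\|_{\partial f}^2\le(q,p)_f\le\beta\|p\|_{\partial f}.
$$
Hence $h\|p\|_{\partial f}\lesssim\beta$ and $kh\|p\|_f^2\lesssim\beta^2$. ∎

**Remark 2.2 (Trace approximation).** Together with (2.2), item (ii) gives the optimal trace estimate for $\Pi^k$. That estimate is due to Chernov [10] on simplices, and [17] reports a proof by S. Lemaire on star-shaped elements. The argument above uses only the invariance of the range under $D$. It thus applies to the projector onto $\nabla\mathcal P_{k+1}$ as well, and gives the trace estimate for the elliptic projector asked for in [17].

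### 2.5 Whitney forms

We use two facts about $\Omega$. Every exact $y\in L^2\Lambda^\ell(\Omega)$ has a potential whose $H^1$-norm is $\lesssim\|y\|_\Omega$ [13]. The orthogonal complement $Z^\perp$ of the closed forms in $H\Lambda^\ell(\Omega)$ is compactly embedded in $L^2$ [21].

Let $W_h^\ell$ be the space of lowest-order Whitney forms on $\mathcal S_h$. Let $W_\varepsilon^\ell$ be the corresponding space on the $k$-fold edgewise subdivision [18] of $\mathcal S_h$, with vertices ordered by cell dimension. This subdivision is shape regular, and its mesh size is comparable to $\varepsilon$. Both spaces embed in $\mathcal H^\ell$ by taking traces, and scaling gives $\|u\|_\varepsilon\lesssim\|u\|_\Omega$ on both.

By [12], there are uniformly $L^2$-bounded projections $Q_h$ and $Q_\varepsilon$ onto these spaces that commute with $\mathrm d$. On each cell there is also such a projection $Q_f$ onto the fine Whitney forms with zero trace, commuting with $\mathrm d$ on $H_0\Lambda^\ell(f)$. Its bound is uniform in $f$. Indeed, there are finitely many combinatorial types of cells, and two scaled cells of the same type are related by a uniformly bi-Lipschitz, piecewise affine map that respects the subdivisions.

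**Lemma 2.3 (Small potentials).** *Let $\ell\ge1$.*

*(i) If $y\in L^2\Lambda^\ell(\Omega)$ is closed, then $y-Q_hy=\mathrm d\alpha$ with $\|\alpha\|_\Omega\lesssim h\|y\|_\Omega$.*

*(ii) If $y\in H_0\Lambda^\ell(f)$ and $\mathrm dy$ is a fine Whitney form, then $y-Q_fy=\mathrm d\alpha$ with $\alpha\in H_0\Lambda^{\ell-1}(f)$ and $\|\alpha\|_f\lesssim\varepsilon\|y\|_f$.*

*Proof.* Let $Q$ be the relevant projection. The form $y'=y-Qy$ is closed and $Qy'=0$. Every cohomology class has a Whitney representative, so $y'=u+\mathrm d\xi$ with $Qu=u$. Applying $Q$ gives $u=-\mathrm dQ\xi$, so $y'$ is exact.

Let $\psi$ be its $H^1$-potential, with $\psi=By'$ in case (ii). Then $\alpha=\psi-Q\psi$ satisfies $\math{d}\alpha=y'$. The bound follows from the $L^2$-stability of $Q$ and the first-order approximation property of Whitney forms. ∎

## 3 DDR complex and schemes

### 3.1 DDR complex

We follow the exterior calculus formulation of [7]. With $\star$ the Hodge star on each cell, the discrete spaces are
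$$
\underline X^\ell:=\prod_{f:\ d\ge\ell}\star\,\mathcal P_k^-\Lambda^{d-\ell}(f).
$$
The interpolator $\underline I:\mathcal H^\ell\to\underline X^\ell$ is the cellwise $L^2$-projection. The discrete derivative $\underline{\mathrm d}:\underline X^\ell\to\underline X^{\ell+1}$ is defined by
$$
\langle(\underline{\mathrm d}\,\underline\omega)_f,\mu\rangle_f=(-1)^{\ell+1}\langle\omega_f,\mathrm d\mu\rangle_f+\langle\omega_{\partial f},\mu\rangle_{\partial f}\qquad\forall\mu\in\mathcal P_k^-\Lambda^{d-\ell-1}(f).
$$
It satisfies $\underline{\mathrm d}\,\underline{\mathrm d}=0$ and $\underline{\mathrm d}\,\underline I=\underline I\,\mathrm d$.

The potentials $P_f\underline\omega\in\mathcal P_k\Lambda^\ell(f)$ are constructed in [7] by recursion on $d$, from the components of $\underline\omega$ on $\overline f$. For $d=\ell$ one has $P_f\underline\omega=\omega_f$. We only need their two characteristic properties:
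$$
\langle P_f\underline\omega-\omega_f,\mu\rangle_f=0\qquad\forall\mu\in\mathcal P_k^-\Lambda^{d-\ell}(f), \tag{3.1}
$$
$$
\langle P_f\underline{\mathrm d}\,\underline\omega,\mu\rangle_f=(-1)^{\ell+1}\langle P_f\underline\omega,\mathrm d\mu\rangle_f+\langle P_{\partial f}\underline\omega,\mu\rangle_{\partial f}\qquad\forall\mu\in\mathcal P_{k+1}^-\Lambda^{d-\ell-1}(f). \tag{3.2}
$$
We write $P\underline\omega:=(P_f\underline\omega)_f$. In integrals over $\Omega$, a family is represented by its element components.

### 3.2 Discrete products and schemes

Define the difference operators $\delta_f\underline\omega:=P_{\partial f}\underline\omega-\mathrm{tr}\,P_f\underline\omega$ on $\partial f$. The discrete $L^2$-product is
$$
(\underline\omega,\underline\mu)_h:=(P\underline\omega,P\underline\mu)_\Omega+s(\underline\omega,\underline\mu),\qquad
s(\underline\omega,\underline\mu):=\sum_{f:\ d>\ell}\Big(\frac hk\Big)^{n-d+1}(\delta_f\underline\omega,\delta_f\underline\mu)_{\partial f}. \tag{3.3}
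$$
The associated norm and seminorm are $\|\cdot\|_h$ and $|\cdot|_s$. We also set $\|\underline\omega\|_{\mathrm d,h}:=\|\underline\omega\|_h+\|\underline{\mathrm d}\,\underline\omega\|_h$.

The stabilization of [7, 14] compares the element potential directly with the potential on every subcell. For fixed $k$ it is equivalent to (3.3). We use differences of codimension one because these are the ones controlled by Lemma 2.1.

The scheme for (1.1) reads: Find $(\underline\sigma,\underline u)\in\underline X^{\ell-1}\times\underline X^\ell$ such that, for all $(\underline\tau,\underline v)$ in the same space,
$$
(\underline\sigma,\underline\tau)_h-(\underline u,\underline{\mathrm d}\,\underline\tau)_h=0,\qquad(\underline{\mathrm d}\,\underline\sigma,\underline v)_h+(\underline{\mathrm d}\,\underline u,\underline{\mathrm d}\,\underline v)_h=(g,P\underline v)_\Omega. \tag{3.4}
$$
The scheme for (1.2) is
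$$
(\underline{\mathrm d}\,\underline u,\underline{\mathrm d}\,\underline v)_h=\lambda(\underline u,\underline v)_h\qquad\forall\underline v\in\underline X^\ell. \tag{3.5}
$$

### 3.3 Main results

**Theorem 3.1 (Conforming lifting).** *For every $\underline\omega\in\underline X^\ell$ there is $w\in\mathcal H^\ell$ such that $\underline Iw=\underline\omega$,*
$$
\Pi^kw_f=P_f\underline\omega,\qquad\Pi^k\mathrm dw_f=P_f\underline{\mathrm d}\,\underline\omega\qquad\text{on every cell},
$$
*and*
$$
\|w-P\underline\omega\|_\varepsilon\lesssim|\underline\omega|_s+\varepsilon|\underline{\mathrm d}\,\underline\omega|_s,\qquad\|\mathrm dw-P\underline{\mathrm d}\,\underline\omega\|_\varepsilon\lesssim|\underline{\mathrm d}\,\underline\omega|_s .
$$

**Theorem 3.2 (Poincaré inequality).** *Let $0\le\ell<n$. For every $\underline\omega\in\underline X^\ell$ there is $\underline\rho\in\underline X^\ell$ such that*
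$$
\underline{\mathrm d}\,\underline\rho=\underline{\mathrm d}\,\underline\omega,\qquad\|\underline\rho\|_h\lesssim\|\underline{\mathrm d}\,\underline\omega\|_h .
$$

**Theorem 3.3 (Energy error estimate).** *Let $1\le\ell\le n$, and suppose that the $\ell$-th Betti number of $\Omega$ is zero. Then (3.4) has a unique solution. If $2\le m\le k+1$ and $\sigma,\mathrm d\sigma,u,\mathrm du,g$ have coefficients in $H^m(\mathcal T_h)$, then*
$$
\|\underline\sigma-\underline I\sigma\|_{\mathrm d,h}+\|\underline u-\underline Iu\|_{\mathrm d,h}\lesssim\Big(\frac hk\Big)^m\sum_{\alpha\in\{\sigma,\mathrm d\sigma,u,\mathrm du,g\}}|\alpha|_{m,h}.
$$
*The same bound holds for the $L^2(\Omega)$-errors of $P\underline\sigma$, $P\underline{\mathrm d}\,\underline\sigma$, $P\underline u$ and $P\underline{\mathrm d}\,\underline u$.*

**Theorem 3.4 (Discrete compactness and spectral convergence).** *Let $0\le\ell<n$, and consider any sequence of meshes and degrees with $h/k\to0$.*

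*(i) Let $\underline\omega_i$ be $(\cdot,\cdot)_h$-orthogonal to $\ker\underline{\mathrm d}$, with $\|\underline{\mathrm d}\,\underline\omega_i\|_h$ bounded. Then there is $\psi\in Z^\perp$ such that, along a subsequence,*
$$
P\underline\omega_i\to\psi\ \text{ and }\ P\underline{\mathrm d}\,\underline\omega_i\rightharpoonup\mathrm d\psi\ \text{ in }L^2(\Omega),\qquad|\underline\omega_i|_s\to0 .
$$

*(ii) For every $j$, the $j$-th positive eigenvalue of (3.5) converges to the $j$-th positive eigenvalue of (1.2), multiplicities being counted.*

The last theorem includes the pure $p$-version on a fixed polytopal mesh, and it requires no regularity of the eigenforms.

## 4 $p$-multigrid

### 4.1 Algorithm

Let $0\le\ell<n$ and $0<\gamma\le1$. For a given linear form $\Phi$, we seek $\underline\omega\in\underline X^\ell$ such that
$$
a(\underline\omega,\underline\mu):=\gamma(\underline\omega,\underline\mu)_h+(\underline{\mathrm d}\,\underline\omega,\underline{\mathrm d}\,\underline\mu)_h=\Phi(\underline\mu)\qquad\forall\underline\mu\in\underline X^\ell. \tag{4.1}
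$$
For a mesh vertex $z$, let $\underline X_z$ consist of the vectors with $\omega_f=0$ whenever $z\notin\overline f$. The coarse space is $\underline X_0:=\underline IW_h^\ell$, whose dimension is bounded independently of $k$. Let $1/\theta$ be the largest number of vertices of an element.

**Algorithm 1 (Two-level cycle).** Given an iterate $\underline\omega$:

1. *Presmooth.* For each $z$, find $\underline e_z\in\underline X_z$ such that $a(\underline e_z,\cdot)=\Phi-a(\underline\omega,\cdot)$ on $\underline X_z$. Add $\theta\sum_z\underline e_z$ to $\underline\omega$.
2. *Coarse correction.* Solve the updated residual equation on $\underline X_0$, and add its solution to $\underline\omega$.
3. *Postsmooth.* Repeat step 1.

### 4.2 Main result

**Theorem 4.1 (Uniform convergence).** *Algorithm 1 contracts the error in the norm $\|\cdot\|_a$ induced by $a$ by a factor of at most $1-1/C$. The constant $C$ depends only on $\Omega$ and $\varrho$. In particular, it is independent of $h$, $k$ and $\gamma$.*

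The theorem bounds the number of cycles. The cost of the patch solves grows with $k$, and we do not attempt to optimize it.

## 5 Optimal $hp$-error estimates

### 5.1 Preliminary lemmas

**Lemma 5.1 (Extension).** *Let $b$ be a family of $\ell$-forms on the cells of $\partial f$ that satisfies (2.1). There is $E_fb\in H\Lambda^\ell(f)$, satisfying (2.1) with boundary data $b$, such that*
$$
\|E_fb\|_f+\varepsilon\|\mathrm dE_fb\|_f+k^{-1}\|DE_fb\|_f\lesssim\varepsilon^{1/2}\big(\|b\|_{\partial f}+\varepsilon\|\mathrm db\|_{\partial f}\big). \tag{5.1}
$$
*Moreover, forms $\alpha_f\in H_0\Lambda^\ell(f)$ given on all $d$-cells extend to some $\alpha\in\mathcal H^\ell$ that vanishes on the cells of dimension $<d$, with*
$$
\|\alpha\|_\varepsilon^2+\varepsilon^2\|\mathrm d\alpha\|_\varepsilon^2\lesssim\varepsilon^{n-d}\sum_{\dim f=d}\big(\|\alpha_f\|_f^2+\varepsilon^2\|\mathrm d\alpha_f\|_f^2\big). \tag{5.2}
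$$

*Proof.* Write $x=x_f+t(\pi(x)-x_f)$ with $\pi(x)\in\partial f$. Set $E_fb:=\chi(t)\pi^*b$, where $\chi(t):=\max(0,1-2k(1-t))$. Then
$$
\mathrm dE_fb=\chi'\,\mathrm dt\wedge\pi^*b+\chi\,\pi^*\mathrm db .
$$
To verify this formula and (2.1), write the test form as $\mu_1+\mathrm dt\wedge\mu_2$. For $\mu_1$, integrate by parts in $t$. For $\mu_2$, use (2.1) on each $(d-1)$-cell at fixed $t$; the terms on $(d-2)$-cells cancel in pairs.

The support of $\chi$ is a layer of width $\lesssim\varepsilon$ contained in $\{t\ge1/2\}$. The coefficients of $\pi^*b$ are homogeneous of degree $-\ell$ in $x-x_f$. These two facts give (5.1). Applying (5.1) in increasing dimensions gives (5.2). ∎

The norm on which the analysis rests is defined, for $w\in\mathcal H^\ell$, by
$$
\mathrm{osc}_j(w)^2:=\sum_f\varepsilon^{n-d}\Big(\|w_f-\Pi^jw_f\|_f^2+\varepsilon\|w_{\partial f}-\mathrm{tr}\,\Pi^jw_f\|_{\partial f}^2\Big),\qquad N_j(w)^2:=\|w\|_\Omega^2+\mathrm{osc}_j(w)^2 .
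$$
We drop the index when $j=k$. We write $N(w;T)$ for the same quantity with $\Omega$ replaced by $T$ and the sum restricted to the cells of $\overline T$. The sum of the $N(w;T)^2$ is uniformly equivalent to $N(w)^2$.

**Lemma 5.2 (Properties of the norm).** *Let $w\in\mathcal H^\ell$.*

*(i) For all $r\ge1$, $N_{k-r}(w)\lesssim r^{(n-\ell)/2}N(w)$, and likewise on each element. In particular, $\|w\|_\varepsilon\lesssim k^{(n-\ell)/2}N(w)$.*

*(ii) If $\phi$ is a smooth form on $\mathbb R^n$, then*
$$
N(\phi\wedge w;T)\lesssim\max_{0\le i\le3}h^i\|\nabla^i\phi\|_{L^\infty}\,N(w;T).
$$

*(iii) If $w\in W_h^\ell$, then $N(w)\lesssim\|w\|_\Omega$.*

*(iv) If $\alpha\in H\Lambda^\ell(\Omega)$ has coefficients in $H^m(\mathcal T_h)$, with $2\le m\le k+1$, then its traces define a member of $\mathcal H^\ell$, and $\mathrm{osc}(\alpha)\lesssim\varepsilon^m|\alpha|_{m,h}$.*

*Proof.* (i) Let $\xi_f:=w_f-\Pi^{k-r}w_f$ and $t_f:=w_{\partial f}-\mathrm{tr}\,\Pi^{k-r}w_f$. Lemma 2.1(i), applied to $\Pi^k\xi_f$, gives
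$$
\varepsilon^{1/2}\|t_f\|_{\partial f}\lesssim\varepsilon^{1/2}\|w_{\partial f}-\mathrm{tr}\,\Pi^kw_f\|_{\partial f}+r^{1/2}\|\xi_f\|_f .
$$
On a $(d-1)$-cell $f'\subset\partial f$, best approximation gives $\|\xi_{f'}\|_{f'}\le\|t_f\|_{f'}$. Start from $\|\xi_T\|_T\le\|w_T\|_T$ and descend through the dimensions. Each of the $n-\ell$ steps costs a factor $r^{1/2}$. The last assertion is the case $r=k+1$.

(ii) Suppose first that $\phi$ is a polynomial form of degree at most $r$. With the notation above,
$$
\Pi^k(\phi\wedge w_f)=\phi\wedge\Pi^{k-r}w_f+p_f,\qquad p_f:=\Pi^k(\phi\wedge\xi_f).
$$
The two differences that enter $\mathrm{osc}(\phi\wedge w)$ are therefore $\phi\wedge\xi_f-p_f$ and $\phi\wedge t_f-\mathrm{tr}\,p_f$. Since $p_f$ is orthogonal to $\mathcal P_{k-2r}$, Lemma 2.1(i) gives $[p_f]_f\lesssim r^{1/2}\|\phi\|_{L^\infty(T)}\|\xi_f\|_f$. By (i) and $n\le3$,
$$
N(\phi\wedge w;T)\lesssim r^2\|\phi\|_{L^\infty(T)}N(w;T).
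$$
In general, Jackson's theorem gives $\phi=\sum_{j\ge0}\phi_j$ on $\overline T$, where $\phi_j$ has degree at most $2^j$ and $\|\phi_j\|_{L^\infty(T)}\lesssim2^{-3j}\max_{i\le3}h^i\|\nabla^i\phi\|_{L^\infty}$. Summing over $j$ proves the claim.

(iii) The form $w_f$ is affine on each simplex of the barycentric subdivision of $f$, and these simplices are cones with apex $x_f$. Hence $\|Dw_f\|_f\lesssim\|w_f\|_f$. Lemma 2.1(ii) gives $\mathrm{osc}(w)\lesssim\|w\|_\varepsilon\lesssim\|w\|_\Omega$.

(iv) For $n\le3$ and any cell $f\subset\overline T$, the scaled trace theorem reads
$$
\varepsilon^{n-d}\big(\|v\|_f^2+\varepsilon^2|v|_{1,f}^2\big)\lesssim\sum_{j=0}^2\varepsilon^{2j}|v|_{j,T}^2 ,
$$
where the derivatives on $f$ are tangential. The traces of $\alpha$ thus exist. They are single-valued on $(n-1)$-cells, and hence on all cells, because the elements around a cell are connected through $(n-1)$-cells.

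The terms of $\mathrm{osc}(\alpha)$ on $\overline T$ do not change if we subtract from $\alpha$ the polynomial $p$ given by (2.2) on $T$. Apply Lemma 2.1(ii) and the above inequality to $v=\alpha-p$. ∎

### 5.2 Interpolation and lifting

**Lemma 5.3 (Interpolation).** *For all $w\in\mathcal H^\ell$,*
$$
\|P\underline Iw-w\|_\varepsilon+|\underline Iw|_s\lesssim\mathrm{osc}(w)+\varepsilon\,\mathrm{osc}(\mathrm dw). \tag{5.3}
$$
*In particular,*
$$
\|\underline Iw\|_h\lesssim N(w)+\varepsilon N(\mathrm dw),\qquad\|\underline{\mathrm d}\,\underline Iw\|_h\lesssim N(\mathrm dw). \tag{5.4}
$$

*Proof.* Set $e:=P\underline Iw-w$, $e':=P\underline I\mathrm dw-\mathrm dw$ and $c_f:=\Pi^ke_f$. For $d=\ell$ we have $c_f=0$, so let $d>\ell$.

Let $p\in\mathcal P_k$ approximate $R{\star c_f}$ as in (2.2) with $m=1$, and put $\mu:=R{\star c_f}-p\in\mathcal P_{k+1}^-$. Then $[\mu]_f\lesssim\varepsilon\|c_f\|_f$ and
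$$
\star c_f-\mathrm d\mu=R\,\mathrm d{\star c_f}+\mathrm dp\in\mathcal P_k^- .
$$
Using (3.1), and then subtracting (2.1) from (3.2), we find
$$
\|c_f\|_f^2=\langle e_f,\mathrm d\mu\rangle_f=(-1)^{\ell+1}\big(\langle e_f',\mu\rangle_f-\langle e_{\partial f},\mu\rangle_{\partial f}\big).
$$
Consequently,
$$
\|e_f\|_f\lesssim\|w_f-\Pi^kw_f\|_f+\varepsilon\|e_f'\|_f+\varepsilon^{1/2}\|e_{\partial f}\|_{\partial f}.
$$
Induction on $d$ gives $\|e\|_\varepsilon\lesssim\mathrm{osc}(w)+\varepsilon\|e'\|_\varepsilon$. The same estimate for the closed form $\mathrm dw$ gives $\|e'\|_\varepsilon\lesssim\mathrm{osc}(\mathrm dw)$.

For the stabilization, write
$$
\delta_f\underline Iw=e_{\partial f}+(w_{\partial f}-\mathrm{tr}\,\Pi^kw_f)-\mathrm{tr}\,c_f .
$$
By (3.1), $c_f$ is orthogonal to $\mathcal P_{k-1}$. Lemma 2.1(i) gives $[c_f]_f\lesssim\|e_f\|_f$, and (5.3) follows. ∎

*Proof of Theorem 3.1.* Say that $w\in\mathcal H^\ell$ *matches* $\underline\omega$ if
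$$
\langle w_f-P_f\underline\omega,\mu\rangle_f=0\qquad\text{for all cells }f\text{ and all }\mu\in\mathcal P_{k+1}^-\Lambda^{d-\ell}(f).
$$
This implies $\Pi^kw_f=P_f\underline\omega$ and, by (3.1), $\underline Iw=\underline\omega$.

We claim that, if a closed $v\in\mathcal H^{\ell+1}$ matches $\underline{\mathrm d}\,\underline\omega$, then there is $w$ that matches $\underline\omega$ and satisfies
$$
\mathrm dw=v,\qquad\|w-P\underline\omega\|_\varepsilon\lesssim|\underline\omega|_s+\varepsilon|\underline{\mathrm d}\,\underline\omega|_s+\varepsilon\|v-P\underline{\mathrm d}\,\underline\omega\|_\varepsilon. \tag{5.5}
$$
The theorem follows by applying the claim to $\underline{\mathrm d}\,\underline\omega$ with $v=0$, and then to $\underline\omega$ with the resulting closed form as $v$.

On $\ell$-cells, set $w_f:=P_f\underline\omega$. Now let $d>\ell$, and suppose that $w$ has been constructed on $\partial f$. Write $p:=P_f\underline\omega$ and $q:=P_f\underline{\mathrm d}\,\underline\omega$.

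*Step 1: polynomial correction.* By (3.2),
$$
\langle q-\mathrm dp,\mu\rangle_f=\langle\delta_f\underline\omega,\mu\rangle_{\partial f},\qquad\langle-\mathrm dq,\mu\rangle_f=\langle\delta_f\underline{\mathrm d}\,\underline\omega,\mu\rangle_{\partial f}
$$
for test forms in $\mathcal P_k$ of the appropriate form degrees. If $d=\ell+1$, both $\mathrm dq$ and $\delta_f\underline{\mathrm d}\,\underline\omega$ are zero. Set $\widetilde p:=p+\kappa S(q-\mathrm dp)$. The definition of $S$ gives
$$
q-\mathrm d\widetilde p=(k+2)S(q-\mathrm dp)+\kappa S\,\mathrm dq .
$$
By Lemma 2.1(iii),
$$
[p-\widetilde p]_f+\varepsilon[q-\mathrm d\widetilde p]_f\lesssim\varepsilon^{1/2}\|\delta_f\underline\omega\|_{\partial f}+\varepsilon^{3/2}\|\delta_f\underline{\mathrm d}\,\underline\omega\|_{\partial f}. \tag{5.6}
$$

*Step 2: boundary values.* Put $b:=w-\mathrm{tr}\,\widetilde p$ on the cells of $\partial f$, and $y:=\widetilde p+E_fb$. The form $y$ has boundary data $w_{\partial f}$. On $\partial f$ we have
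$$
b=(w_{\partial f}-P_{\partial f}\underline\omega)+\delta_f\underline\omega+\mathrm{tr}(p-\widetilde p),\qquad\mathrm db=(v_{\partial f}-P_{\partial f}\underline{\mathrm d}\,\underline\omega)+\delta_f\underline{\mathrm d}\,\underline\omega+\mathrm{tr}(q-\mathrm d\widetilde p).
$$
Let $\zeta:=p-y$ and $v':=v_f-\mathrm dy$. From (5.1) and (5.6),
$$
\begin{aligned}
\|\zeta\|_f+\varepsilon\|v'\|_f\lesssim{}&\varepsilon\|v_f-q\|_f+\varepsilon^{1/2}\big(\|w_{\partial f}-P_{\partial f}\underline\omega\|_{\partial f}+\|\delta_f\underline\omega\|_{\partial f}\big)\\
&+\varepsilon^{3/2}\big(\|v_{\partial f}-P_{\partial f}\underline{\mathrm d}\,\underline\omega\|_{\partial f}+\|\delta_f\underline{\mathrm d}\,\underline\omega\|_{\partial f}\big).
\end{aligned} \tag{5.7}
$$

*Step 3: moments and derivative.* On $H^1\Lambda^{d-\ell-1}(f)$, define
$$
F(\nu):=(-1)^{\ell+1}\langle v',\nu\rangle_f-\langle\zeta,\mathrm d\nu\rangle_f .
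$$
This functional vanishes on $\mathcal P_{k+1}^-$. To see this, subtract (2.1) for $y$ from (3.2), and use the matching of $v$ on $f$ and of $w$ on $\partial f$. It also vanishes on closed forms: these are constant or exact, and $v'$ is closed with zero boundary data.

Define $\xi\in L^2\Lambda^\ell(f)$ by $\langle\xi,\mu\rangle_f:=F(R\mu)$ for all $\mu\in L^2\Lambda^{d-\ell}(f)$, and set $w_f:=p+\xi$. Since $R$ preserves $\mathcal P_{k+1}^-$, the matching condition holds on $f$. Subtracting from $R\mu$ its approximation (2.2), we obtain
$$
\|w_f-p\|_f\lesssim\|\zeta\|_f+\varepsilon\|v'\|_f. \tag{5.8}
$$
For smooth $\nu$, the form $\nu-R\mathrm d\nu$ is closed. Hence
$$
\langle w_f-y,\mathrm d\nu\rangle_f=\langle\zeta,\mathrm d\nu\rangle_f+F(\nu)=(-1)^{\ell+1}\langle v',\nu\rangle_f .
$$
Thus $w_f-y$ belongs to $H_0\Lambda^\ell(f)$ and has derivative $v'$. This gives (2.1) and $\mathrm dw_f=v_f$. Finally, (5.7), (5.8) and induction on $d$ give (5.5). ∎

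The lifting has $\Pi^kw_f=P_f\underline\omega$. It therefore satisfies the converse of (5.4):
$$
N(w)\lesssim\|\underline\omega\|_h+\varepsilon\|\underline{\mathrm d}\,\underline\omega\|_h,\qquad N(\mathrm dw)\lesssim\|\underline{\mathrm d}\,\underline\omega\|_h. \tag{5.9}
$$

### 5.3 Poincaré inequality

The next lemma turns a potential on $\Omega$ into one that is controlled on every cell.

**Lemma 5.4 (Transfer of potentials).** *Let $e\in\mathcal H^{\ell+1}$ be closed, with $e_\Omega=\mathrm d\phi$ for some $\phi\in H\Lambda^\ell(\Omega)$. Then $e=\mathrm d\rho$ for some $\rho\in\mathcal H^\ell$ such that*
$$
N(\rho)\lesssim\|\phi\|_\Omega+hk^{-1/2}N(e).
$$

*Proof. Step 1: reduction to Whitney forms.* We construct $u\in W_\varepsilon^{\ell+1}$ and $\eta\in\mathcal H^\ell$ such that $e=u+\mathrm d\eta$ and
$$
\|u\|_\varepsilon+\varepsilon^{-1}\|\eta\|_\varepsilon+\|\mathrm d\eta\|_\varepsilon\lesssim\|e\|_\varepsilon. \tag{5.10}
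$$
Start from $u=0$ and $\eta=0$, and treat $d=\ell+1,\dots,n$ in turn. Suppose that (5.10) holds and that $y:=e-u-\mathrm d\eta$ vanishes on the cells of dimension $<d$.

On each $d$-cell, $y_f\in H_0\Lambda^{\ell+1}(f)$ and $\mathrm dy_f=-\mathrm du_f$. Lemma 2.3(ii) gives $y_f=Q_fy_f+\mathrm d\alpha_f$ with $\|\alpha_f\|_f\lesssim\varepsilon\|y_f\|_f$. Extend the forms $Q_fy_f$ to a member of $W_\varepsilon^{\ell+1}$ by setting all other degrees of freedom to zero. By scaling, its $\|\cdot\|_\varepsilon$-norm is $\lesssim\|y\|_\varepsilon$. Extend the forms $\alpha_f$ by (5.2).

Add these extensions to $u$ and $\eta$, respectively. The bound (5.10) is preserved, and the remainder now vanishes on the $d$-cells too.

*Step 2: a first potential.* On $\Omega$ we have $u=\mathrm d(\phi-\eta_\Omega)$, so that $u=\mathrm dQ_\varepsilon(\phi-\eta_\Omega)$. Hence $\rho:=\eta+Q_\varepsilon(\phi-\eta_\Omega)$ satisfies $\mathrm d\rho=e$ and
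$$
\|\rho\|_\varepsilon\lesssim M:=\|\phi\|_\Omega+\varepsilon\|e\|_\varepsilon. \tag{5.11}
$$

*Step 3: the case $\ell=0$.* After adding a constant to $\rho$, we have $\rho_\Omega=\phi$. On a cell with $d\ge1$, the function $\rho_f$ differs from $R(e_f-\Pi^{k-1}e_f)$ by a member of $\mathcal P_k$. By (2.2) and Lemma 2.1(ii),
$$
[\rho_f-\Pi^k\rho_f]_f\lesssim\varepsilon\|e_f-\Pi^{k-1}e_f\|_f .
$$
Lemma 5.2(i) with $r=1$ gives $\mathrm{osc}(\rho)\lesssim\varepsilon N(e)$, which suffices.

*Step 4: the case $\ell\ge1$.* We change $\rho$ by exact forms so as to control its radial derivatives. Treat $d=\ell+1,\dots,n$ in turn. On each $d$-cell, set $z:=\rho_f-E_f\rho_{\partial f}\in H_0\Lambda^\ell(f)$. By (5.1) and (5.11),
$$
\varepsilon^{n-d}\sum_{\dim f=d}\big(\|z\|_f^2+\varepsilon^2\|\mathrm dz\|_f^2\big)\lesssim M^2 .
$$
Write $z=B\mathrm dz+\mathrm d\alpha$, with $\alpha:=Bz\in H_0^1$. Extend $\alpha$ by zero, contract it towards $x_f$ by the factor $1-1/(2k)$, and mollify it with radius $\varrho\varepsilon/4$. The result $\alpha_\varepsilon$ has compact support in $f$ and satisfies
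$$
\varepsilon^{-1}\|\alpha-\alpha_\varepsilon\|_f+|\alpha_\varepsilon|_{1,f}+\varepsilon|\alpha_\varepsilon|_{2,f}\lesssim\|z\|_f .
$$
Extend the forms $\alpha-\alpha_\varepsilon$ to $\beta\in\mathcal H^{\ell-1}$ by (5.2), so that $\|\mathrm d\beta\|_\varepsilon\lesssim M$. Replace $\rho$ by $\rho-\mathrm d\beta$. This preserves $\mathrm d\rho=e$, the bound (5.11), and all components of dimension $<d$. On the $d$-cells we now have
$$
\rho_f=E_f\rho_{\partial f}+z',\qquad z':=B\mathrm dz+\mathrm d\alpha_\varepsilon,\qquad\|z'\|_f+\varepsilon|z'|_{1,f}\lesssim\|z\|_f+\varepsilon\|\mathrm dz\|_f .
$$
After the last dimension, (5.1) gives
$$
\sum_{f:\ d>\ell}\varepsilon^{n-d}k^{-2}\|D\rho_f\|_f^2\lesssim M^2 .
$$
Lemma 2.1(ii) then yields $N(\rho)\lesssim M$. Since $n-\ell-1\le1$, Lemma 5.2(i) gives $\varepsilon\|e\|_\varepsilon\lesssim hk^{-1/2}N(e)$. ∎

*Proof of Theorem 3.2.* Let $w$ be the lifting of $\underline\omega$. Choose $\phi$ with $\mathrm d\phi=\mathrm dw_\Omega$ and $\|\phi\|_\Omega\lesssim\|\mathrm dw\|_\Omega$. Lemma 5.4 gives $\rho$ with $\mathrm d\rho=\mathrm dw$ and $N(\rho)\lesssim N(\mathrm dw)$. By (5.4) and (5.9), $\underline\rho:=\underline I\rho$ has the required properties. ∎

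### 5.4 Error analysis

*Proof of Theorem 3.3.* By (5.9), a closed $\underline\omega\in\underline X^\ell$ has a closed lifting. This lifting is exact on $\Omega$ by the topological assumption, and hence exact in $\mathcal H^\ell$ by Lemma 5.4. Interpolating, we see that the discrete complex is exact at $\underline X^\ell$.

By [2, Theorem 3.2 of the 2010 paper], the inf-sup constant of the mixed Hodge–Laplace form in the graph norms depends only on the Poincaré constants of the complex. Theorem 3.2 therefore makes (3.4) uniformly stable.

For consistency, let $\alpha\in\{\sigma,\mathrm d\sigma,u,\mathrm du\}$. Let $\underline\mu$ be a discrete form and $\mu$ an $L^2$-form with $\Pi^k\mu=P_T\underline\mu$ on each element. Then
$$
(\underline I\alpha,\underline\mu)_h-(\alpha,\mu)_\Omega=(P\underline I\alpha-\alpha,P\underline\mu)_\Omega+s(\underline I\alpha,\underline\mu)+(\Pi^k\alpha-\alpha,\mu)_\Omega .
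$$
By (5.3) and Lemma 5.2(iv), the absolute value of this expression is
$$
\lesssim\varepsilon^m\big(|\alpha|_{m,h}+|\mathrm d\alpha|_{m,h}\big)\big(\|\underline\mu\|_h+\|\mu\|_\Omega\big). \tag{5.12}
$$

Insert $(\underline I\sigma,\underline Iu)$ in (3.4), and let $\tau$ and $v$ be the liftings of the test vectors. By Theorem 3.1, estimate (5.12) applies to each of the four terms, with $\mu\in\{\tau,\mathrm d\tau,v,\mathrm dv\}$. For the source term,
$$
|(g,P\underline v-v)_\Omega|=|(\Pi^kg-g,v)_\Omega|\lesssim\varepsilon^m|g|_{m,h}\|v\|_\Omega .
$$
The continuous terms cancel by (1.1), tested with $(\tau_\Omega,v_\Omega)$. Stability and (5.9) give the first estimate. The second follows from (5.3) and the triangle inequality. ∎

*Proof of Theorem 3.4.* Since $h$ is bounded, $h/k\to0$ implies $hk^{-1/2}\to0$. Moreover, for any form $\chi$ that is smooth on $\overline\Omega$, (5.3) and Lemma 5.2(iv) give
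$$
P\underline I\chi\to\chi\ \text{ in }L^2(\Omega),\qquad|\underline I\chi|_s\to0. \tag{5.13}
$$

(i) By Theorem 3.2 and (5.9), the liftings $w_i$ of $\underline\omega_i$ are bounded in $H\Lambda^\ell(\Omega)$. Along a subsequence they converge weakly to some $w$. Their projections $\psi_i$ onto $Z^\perp$ then converge strongly in $L^2$ to the projection $\psi$ of $w$. The elementwise projector $\Pi^k$ tends strongly to the identity, so $P\underline\omega_i\rightharpoonup w$ and $P\underline{\mathrm d}\,\underline\omega_i\rightharpoonup\mathrm dw$.

Fix a smooth $\chi$, and apply Lemma 5.4 with $e=\mathrm dw_i-\mathrm d\chi$ and $\phi=\psi_i-\chi$. Here $N(e)$ remains bounded. The resulting $\rho_i$ satisfies $\underline{\mathrm d}\,\underline I(\chi+\rho_i)=\underline{\mathrm d}\,\underline\omega_i$. Since $\underline\omega_i$ is the potential of least norm, (5.4) and (5.13) give
$$
\limsup_i\|\underline\omega_i\|_h\le\limsup_i\|\underline I(\chi+\rho_i)\|_h\le\|\chi\|_\Omega+C\|\psi-\chi\|_\Omega .
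$$
Letting $\chi\to\psi$ in $L^2$, we obtain
$$
\limsup_i\|\underline\omega_i\|_h\le\|\psi\|_\Omega\le\|w\|_\Omega\le\liminf_i\|P\underline\omega_i\|_\Omega .
$$
All these quantities are therefore equal. Hence $w=\psi$, the convergence of $P\underline\omega_i$ is strong, and $|\underline\omega_i|_s\to0$.

(ii) Denote the continuous and discrete positive eigenvalues by $\lambda_j$ and $\lambda_{j,i}$.

Choose smooth forms $\chi_1,\dots,\chi_j$ close in $H\Lambda^\ell(\Omega)$ to the first $j$ orthonormal eigenforms. Project their interpolates onto $(\ker\underline{\mathrm d})^\perp$. By (i) and by (5.13) applied to $\mathrm d\chi_1,\dots,\mathrm d\chi_j$, these vectors converge in the sense of (i) to the projections of $\chi_1,\dots,\chi_j$ onto $Z^\perp$. Their discrete mass and stiffness matrices converge as well. The min–max principle gives $\limsup_i\lambda_{j,i}\le\lambda_j$.

Conversely, take a subsequence realizing $\liminf_i\lambda_{j,i}$. By (i), the first $j$ orthonormal discrete eigenvectors converge, along a further subsequence, to an orthonormal family in $Z^\perp$. By weak lower semicontinuity, the Rayleigh quotient on its span is at most $\liminf_i\lambda_{j,i}$. Hence $\lambda_j\le\liminf_i\lambda_{j,i}$. ∎

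## 6 Multigrid analysis

Theorem 4.1 will follow from the next lemma.

**Lemma 6.1 (Stable splitting).** *Every $\underline\omega\in\underline X^\ell$ can be written as $\underline\omega_0+\sum_z\underline\omega_z$, with $\underline\omega_0\in\underline X_0$, $\underline\omega_z\in\underline X_z$ and*
$$
\|\underline\omega_0\|_a^2+\sum_z\|\underline\omega_z\|_a^2\le C_0\|\underline\omega\|_a^2,\qquad C_0\lesssim1 .
$$

*Proof of Theorem 4.1.* Let $G_z$ and $G_0$ be the $a$-orthogonal projectors onto $\underline X_z$ and $\underline X_0$, and let $G:=\theta\sum_zG_z$.

Each term of $a$ involves only the unknowns on the closure of one cell, and hence at most $1/\theta$ patch spaces. The Cauchy–Schwarz inequality gives $\|G\underline e\|_a^2\le a(G\underline e,\underline e)$. Therefore
$$
\|(1-G)\underline e\|_a^2\le\|\underline e\|_a^2-a(G\underline e,\underline e).
$$
If $G_0\underline e=0$, the splitting of $\underline e$ from Lemma 6.1 gives
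$$
\|\underline e\|_a^2=\sum_za(G_z\underline e,\underline e_z)\le\big(\theta^{-1}a(G\underline e,\underline e)\big)^{1/2}C_0^{1/2}\|\underline e\|_a .
$$
Thus $\|(1-G)(1-G_0)\|_a^2\le1-\theta/C_0$. The left-hand side is the norm of the error operator $(1-G)(1-G_0)(1-G)$, and $1/\theta\lesssim1$. ∎

It remains to prove Lemma 6.1.

### 6.1 Approximation by the coarse space

**Lemma 6.2 (Regular decomposition).** *Every $w\in\mathcal H^\ell$ can be written as $w=u+\rho+\mathrm d\eta$, with $u\in W_h^\ell$, $\rho\in\mathcal H^\ell$ and $\eta\in\mathcal H^{\ell-1}$, such that*
$$
N(\mathrm du)+h^{-1}N(\rho)+N(\mathrm d\rho)\lesssim N(\mathrm dw), \tag{6.1}
$$
$$
N(u)+h^{-1}N(\eta)+N(\mathrm d\eta)\lesssim N(w)+N(\mathrm dw). \tag{6.2}
$$
*For $\ell=0$, the term $\eta$ is absent.*

*Proof.* Let $y\in\mathcal H^j$ be closed, with $j\ge1$. Lemma 5.2(iii) gives $N(Q_hy_\Omega)\lesssim N(y)$. Lemmas 2.3(i) and 5.4 then give
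$$
y=Q_hy_\Omega+\mathrm d\alpha,\qquad h^{-1}N(\alpha)+N(\mathrm d\alpha)\lesssim N(y). \tag{6.3}
$$
Apply (6.3) to $\mathrm dw$, and call the potential $\rho$. Choose $\phi$ with $\mathrm d\phi=\mathrm dw_\Omega$ and $\|\phi\|_\Omega\lesssim N(\mathrm dw)$, and set $u_1:=Q_h\phi$. Then $\mathrm du_1=Q_h\mathrm dw_\Omega$.

The form $y:=w-u_1-\rho$ is closed, and $N(y)\lesssim N(w)+N(\mathrm dw)$. If $\ell\ge1$, apply (6.3) to $y$, call the potential $\eta$, and set $u:=u_1+Q_hy_\Omega$. If $\ell=0$, then $y$ is constant and we set $u:=u_1+y$. ∎

### 6.2 Localization

We need smooth functions $\phi_z$ on $\mathbb R^n$, indexed by the mesh vertices, such that
$$
\sum_z\phi_z=1\ \text{ on }\overline\Omega,\qquad\|\nabla^i\phi_z\|_{L^\infty}\lesssim h^{-i}\ \ (0\le i\le4),\qquad\phi_z=0\ \text{ on every cell }f\text{ with }z\notin\overline f .
$$

To construct them, fix $x\in\overline\Omega$. One of the hat functions of $\mathcal S_h$, say that of the centre of the cell $f'$, is at least $1/(n+1)$ at $x$. Its Lipschitz constant on $\overline\Omega$ is $\lesssim1/h$. It is therefore positive within distance $ch$ of $x$, for some uniform $c>0$. Every cell that meets this neighbourhood contains $f'$ in its closure, so all such cells have a common vertex. Now take a smooth lattice partition of unity with supports of diameter $ch$. Assign each member whose support meets $\overline\Omega$ to such a vertex, and sum the members assigned to $z$.

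*Proof of Lemma 6.1.* Let $w$ be the lifting of $\underline\omega$, and decompose it by Lemma 6.2. Set
$$
w_z:=\phi_z\rho+\mathrm d(\phi_z\eta),\qquad\underline\omega_z:=\underline Iw_z,\qquad\underline\omega_0:=\underline Iu .
$$
Then $\underline\omega_z\in\underline X_z$ and $\underline\omega=\underline\omega_0+\sum_z\underline\omega_z$.

Only a bounded number of the $\phi_z$ are nonzero on each $\overline T$. We apply Lemma 5.2(ii) to $\phi_z$ and to $\mathrm d\phi_z$. Since $\mathrm dw_z=\phi_z\mathrm d\rho+\mathrm d\phi_z\wedge\rho$, estimate (6.1) gives
$$
\sum_zN(\mathrm dw_z)^2\lesssim N(\mathrm d\rho)^2+h^{-2}N(\rho)^2\lesssim N(\mathrm dw)^2 .
$$
Similarly, (6.1) and (6.2) give
$$
\sum_zN(w_z)^2\lesssim N(\rho)^2+N(\mathrm d\eta)^2+h^{-2}N(\eta)^2\lesssim N(w)^2+N(\mathrm dw)^2 .
$$
Using (5.4), $\gamma\le1$ and finally (5.9), we conclude that
$$
\|\underline\omega_0\|_a^2+\sum_z\|\underline\omega_z\|_a^2\lesssim\gamma N(w)^2+N(\mathrm dw)^2\lesssim\|\underline\omega\|_a^2 .
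$$
∎
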